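\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\cut}{cut}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CutUncut}{\textnormal{\textsc{Two-Sets Cut-Uncut}}}
\newcommand{\PCP}{\textnormal{\textsc{Parity Constrained Path}}}
\newcommand{\problembox}[3]{%
  \begin{center}\fbox{\begin{minipage}{0.95\textwidth}
  #1\\[3pt]
  \begin{tabular}{@{}p{0.08\textwidth}p{0.88\textwidth}@{}}
  \textit{Input:} & #2\\
  \textit{Task:} & #3
  \end{tabular}\end{minipage}}\end{center}}

\title{Two-sets cut-uncut on planar graphs: a short proof}
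\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \CutUncut{}, two terminal sets $S$ and $T$ must be disconnected from each other by deleting few edges, and neither set may be disconnected internally.
Bentert, Drange, Fomin, Golovach, and Korhonen showed that on planar graphs the problem has randomized algorithms with one-sided error that run in time $2^{|S|+|T|}n^{\Oh(1)}$ and $4^{r+\Oh(\sqrt r)}n^{\Oh(1)}$, where $r$ faces cover the terminals.
We give a short proof of both bounds from two facts.
First, modulo two, every monomial in the generating function of $s$-$t$-walks is a path times a square.
Second, any number of parity constraints on the edges at one vertex cost a dynamic program over walks only one bit together.
This lets us work in the unmodified dual graph, with no reduction to $2$-connected graphs and no case analysis of faces.
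\end{abstract}

\section{Introduction}

This paper concerns a cut problem in which some vertices must be separated while others must stay together.
By a \emph{cut} of a graph $G$ we mean a pair $(A,B)$ of complementary vertex sets.
Its \emph{cut-set} $\cut(A)$ consists of the edges between $A$ and $B$, and its \emph{size} is the number of these edges.

\problembox{\CutUncut}
{A graph $G$, disjoint sets $S$ and $T$ of vertices, called terminals, and an integer $k\ge 0$.}
{Determine whether $G$ has a cut $(A,B)$ of size at most $k$ such that one component of $G[A]$ contains $S$ and one component of $G[B]$ contains $T$.}

The problem has two well-known relatives.
Without the bound $k$, it is \textsc{2-Disjoint Connected Subgraphs}, which is NP-complete already on planar graphs~\cite{GKLS}.
With $|S|=|T|=2$, it captures \textsc{Network Diversion}, the search for a small minimal $s$-$t$-cut through a prescribed edge.
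Cullenbine, Wood, and Newman~\cite{CWN} asked whether the latter problem is tractable on planar graphs.
Bentert, Drange, Fomin, Golovach, and Korhonen~\cite{BDFGK} answered with the following theorem.

\begin{restatable}[Bentert et al.]{theorem}{maintheorem}\label{thm:main}
On planar graphs, \CutUncut{} admits a randomized algorithm with one-sided error and running time $2^{|S|+|T|}\cdot n^{\Oh(1)}$.
On plane graphs in which $r$ faces suffice to cover $S\cup T$, it admits such an algorithm with running time $4^{r+\Oh(\sqrt r)}\cdot n^{\Oh(1)}$.
\end{restatable}

Our contribution is a simpler proof of Theorem~\ref{thm:main}.
The original proof, as given in the arXiv version of~\cite{BDFGK}, has an algebraic half and a planar half.
The algebraic half cancels walks in pairs.
It defines the pairing by an iterative search for a closed subwalk that is not a palindrome, and then shows that the search succeeds and yields an involution.
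We replace this by one identity between generating functions (Lemma~\ref{lem:square}).

The planar half is the longer one.
It first makes the graph $2$-connected, in four cases, one of which calls the algorithm of Bez\'akov\'a and Langley~\cite{BL}.
It then proves two lemmas on how a dual cycle splits the frontier of a face, performs two kinds of surgery on the dual graph for two kinds of faces, and verifies that solutions survive in both directions.
We need none of these steps.
Instead, we keep a parity constraint for every terminal and show that almost all of the constraints are free.
The tool for this is the following problem on general graphs.

\problembox{\PCP}
{A graph $H$, vertices $s$ and $t$, an integer $k$, a set $F\subseteq V(H)$, and \emph{constraints} $(E_1,b_1),\dots,(E_q,b_q)$ with $E_i\subseteq E(H)$ and $b_i\in\{0,1\}$.}
{Determine whether $H$ has an $s$-$t$-path $P$ of length at most $k$ such that $|E(P)\cap E_i|\equiv b_i \pmod 2$ for all $i$.}

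The set $F$ matters only for the running time.
A constraint $(E_i,b_i)$ is \emph{local at} a vertex $f\in F$ if every edge of $E_i$ is incident to $f$.
It is \emph{global} if it is local at no vertex of $F$.

\begin{restatable}{theorem}{paththeorem}\label{thm:path}
\PCP{} with $d$ global constraints admits a randomized algorithm with one-sided error and running time $2^{d+|F|}\cdot(n+m+q)^{\Oh(1)}$.
\end{restatable}

\medskip\noindent\textbf{Related work.}
We keep the general plan of~\cite{BDFGK}: pass to the dual graph, choose representative terminals, and test a polynomial that sums over walks visiting each covering face at most once.
Detecting separation by the parity of crossings with a reference path goes back at least to~\cite{CWN}.
Cancellation by reversal in characteristic two was used by Bj\"orklund~\cite{Bjorklund} for Hamiltonian cycles and by Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT} for cycles through specified vertices.
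Wahlstr\"om~\cite{Wahlstrom} and Eiben, Koana, and Wahlstr\"om~\cite{EKW} developed versions based on determinants, and the latter also read off solutions from the variables of odd degree.
Lemma~\ref{lem:square} is a counterpart of this for walks, and its identity is the standard last-visit decomposition from the theory of loop-erased walks~\cite{LL}.
What we add is the treatment of local constraints, and the use of this decomposition to prove the cancellation.

Later work gave a simple deterministic algorithm for the special case of planar \textsc{Network Diversion}~\cite{BDFS} and studied \CutUncut{} under other parameters~\cite{BFHS}.
We know of no other proof of Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Organization.}
After a brief outline, Section~\ref{sec:prelim} fixes the notation and lists the known results we use.
Section~\ref{sec:path} proves Theorem~\ref{thm:path}, Section~\ref{sec:cut} derives Theorem~\ref{thm:main} from it, and Section~\ref{sec:conclusion} states two questions.

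\subsection{Outline of Theorems~\ref{thm:main} and~\ref{thm:path}}

An optimal cut is a cycle in the dual graph, and it separates two terminals exactly when it meets a path between them in an odd number of edges.
We may choose this path freely.
For two terminals on a common face $f$, we route it along the frontier of $f$.
In the dual graph all its edges are then incident to the vertex $f$, so the constraint is local.
With $r$ covering faces, fewer than $r$ constraints remain global.

To find the cycle, we sum over walks by dynamic programming.
A walk that visits $f$ only once cannot change a parity local at $f$ before this visit, and cannot repair it afterwards.
So we check all these parities when the walk leaves $f$, and remember only that $f$ has been visited.
Each face thus costs one bit for the visit and one for a global constraint, which gives the factor $4^r$.

\section{Preliminaries}\label{sec:prelim}

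\paragraph{Graphs.}
Graphs are undirected, and $n$ and $m$ count the vertices and edges of the graph at hand.
Loops and parallel edges are allowed, and form cycles of length one and two.
(If the input in Theorem~\ref{thm:main} is not simple, read $n+m$ for $n$.)
A \emph{walk} of length $\ell\ge0$ is a sequence $v_0e_1v_1\dots e_\ell v_\ell$ in which the edge $e_j$ joins $v_{j-1}$ and $v_j$.
It \emph{visits} a vertex $v$ once for each $j$ with $v_j=v$, and it \emph{has left} $v$ if $v_j=v$ for some $j<\ell$.
A \emph{path} is a walk that visits no vertex twice.
A cut $(A,B)$ of a connected graph is \emph{minimal} if $A$ and $B$ are nonempty and induce connected subgraphs.

A face of a plane graph $G$ \emph{covers} the vertices on its frontier.
The \emph{dual} $G^*$ has the faces of $G$ as vertices.
We give it the same edge set as $G$, each edge now joining the faces on its two sides.
We use two textbook facts about a connected plane graph $G$; see~\cite[Proposition~4.6.1]{Diestel} and~\cite{MT}.
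\begin{itemize}
\item[(P1)] The cut-sets of the minimal cuts of $G$ are exactly the edge sets of the cycles of $G^*$.
\item[(P2)] The frontier of every face is a connected subgraph of $G$.
\end{itemize}

\paragraph{Algorithms.}
An algorithm has \emph{one-sided error} if it rejects every no-instance and accepts every yes-instance with probability at least $1/2$.
Besides the computation of planar embeddings~\cite{HT}, we need two known results.
Both play the same role in~\cite{BDFGK}, and the second serves only to find the covering faces.

\begin{proposition}[\cite{Schwartz,Zippel}]\label{prop:sz}
A nonzero polynomial of total degree at most $k$ over a finite field $\mathbb K$ vanishes at a uniformly random point with probability at most $k/|\mathbb K|$.
\end{proposition}

\begin{proposition}[\cite{ABFKN}]\label{prop:dom}
Given a planar bipartite graph with sides $X$ and $Y$ and an integer $j$, one can in time $2^{\Oh(\sqrt j)}\cdot n^{\Oh(1)}$ find at most $j$ vertices of $X$ whose neighborhoods cover $Y$, or report that this is impossible.
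\end{proposition}

\section{Paths under local and global parity constraints}\label{sec:path}

This section does not use planarity.
Its goal is the following theorem.

\paththeorem*

A cycle consists of an edge $e=st$ and an $s$-$t$-path in $H-e$.
To search for a cycle, we therefore try every edge $e$: we delete it from $H$ and from all constraints, flip $b_i$ whenever $E_i$ contained it, and decrease $k$ by one.
Local constraints stay local, so we obtain the following.

\begin{corollary}\label{cor:cycle}
Theorem~\ref{thm:path} also holds when a cycle is sought instead of an $s$-$t$-path.
\end{corollary}

\subsection{The algorithm}

No path uses a loop, so we delete all loops.
We may also assume that $0\le k\le n$.
For a walk $W$, let $y_i(W)\in\{0,1\}$ be the parity of the number of its steps along edges of $E_i$.
The walk \emph{satisfies} the $i$-th constraint if $y_i(W)=b_i$.
An $s$-$t$-walk is \emph{feasible} if it has length at most $k$, satisfies all constraints, and visits no vertex of $F$ twice.

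Take a variable $x_e$ for each edge $e$, and write $x^W=x_{e_1}\cdots x_{e_\ell}$ for a walk $W$ with edges $e_1,\dots,e_\ell$.
Over $\mathbb F_2$, define the polynomial
\[
\Phi=\sum_{W\text{ feasible}}x^W .
\]
We postpone the proof of the next lemma to Section~\ref{sec:correct}.

\begin{lemma}\label{lem:correct}
The polynomial $\Phi$ is nonzero if and only if the input is a yes-instance.
\end{lemma}

Let $\mathbb K$ be the field of characteristic two with $2n\le|\mathbb K|<4n$.
The algorithm evaluates $\Phi$ at a uniformly random point over $\mathbb K$ and accepts if the value is nonzero.
Since $\Phi$ has degree at most $n$, Lemma~\ref{lem:correct} and Proposition~\ref{prop:sz} show that the algorithm has one-sided error.
The next lemma gives the running time.

\begin{lemma}\label{lem:eval}
The value of $\Phi$ at a given point over $\mathbb K$ can be computed in time $2^{d+|F|}\cdot(n+m+q)^{\Oh(1)}$.
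\end{lemma}

\begin{proof}
Call a walk from $s$ \emph{viable} if it visits no vertex of $F$ twice and satisfies every constraint that is local at a vertex of $F$ it has left.
Feasible walks are viable.
So are prefixes of viable walks, because a viable walk uses no further edge at $f\in F$ once it has left $f$.

The \emph{state} of a viable walk $W$ is the triple $(v,U,y)$ of its last vertex, the set of vertices of $F$ it visits, and the vector $y=(y_1(W),\dots,y_q(W))$.
From this state and an edge $e$ at $v$, we can tell whether the extension of $W$ by $e$ is viable and, if so, what its state is.
Let $D_\ell(\sigma)$ be the sum of the values $x^W$ over the viable walks of length $\ell$ with state $\sigma$.
We compute these sums for $\ell=0,\dots,k$, storing only the states that are reached.
We start with the value $1$ at the state of the walk of length zero.
Whenever an edge $e$ gives a viable extension from $\sigma$ to $\sigma'$, we add $x_eD_\ell(\sigma)$ to $D_{\ell+1}(\sigma')$.
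The value of $\Phi$ is the sum of $D_\ell(t,U,(b_1,\dots,b_q))$ over all $\ell\le k$ and $U\subseteq F$.

It remains to count the states that are reached.
Let $W$ be viable and of positive length, and let the $i$-th constraint be local at $f\in F$.
If $W$ does not visit $f$, then $y_i(W)=0$.
If $W$ has left $f$, then $y_i(W)=b_i$.
Otherwise $f$ occurs only at the end of $W$, and $y_i(W)$ depends only on the last edge.
Hence the state of $W$ is determined by its last edge with its direction, the set $U$, and the $d$ global parities.
So at most $2m\cdot2^{|F|}\cdot2^{d}$ states are reached for each $\ell\ge 1$.
\end{proof}

\subsection{Proof of correctness}\label{sec:correct}

We first ignore the constraints.
Let $Z_H(s,t)$ be the sum of $x^W$ over \emph{all} $s$-$t$-walks $W$ in $H$, viewed as a formal power series over $\mathbb F_2$.
A monomial \emph{occurs} in a series if its coefficient is $1$.

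\begin{lemma}\label{lem:square}
Let $H$ be a graph without loops.
Every monomial that occurs in $Z_H(s,t)$ has the form $x^PM^2$, where $P$ is an $s$-$t$-path and $M$ is a monomial.
\end{lemma}

\begin{proof}
Suppose that $s=t$.
A walk and its reverse have the same monomial, so they cancel unless they are equal.
A walk equal to its reverse has even length, since a middle edge would be a loop, and its second half retraces the first.
Its monomial is thus a square, and we take for $P$ the path of length zero.

For $s\ne t$ we use induction on the number of vertices.
Cutting each walk at its last visit to $s$ gives
\[
Z_H(s,t)=Z_H(s,s)\cdot\sum_{e=sv}x_e\,Z_{H-s}(v,t),
\]
where $e$ ranges over the edges at $s$ and $v$ is the other end of $e$.
By the first case and by induction, every monomial that occurs on the right is a square times $x_ex^{P'}$, for an edge $e=sv$ and a $v$-$t$-path $P'$ in $H-s$.
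As $P'$ avoids $s$, the edge $e$ followed by $P'$ is an $s$-$t$-path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
A solution $P$ is a feasible walk, and no other walk from $s$ has the monomial $x^P$.
So $\Phi\ne0$ for every yes-instance.

Conversely, let $W$ be a feasible walk such that $x^W$ occurs in $\Phi$.
The monomial of an $s$-$t$-walk determines its length, its parities, and its number of visits to each vertex.
Hence all $s$-$t$-walks with monomial $x^W$ are feasible, and so $x^W$ occurs in $Z_H(s,t)$ as well.
Lemma~\ref{lem:square} gives $x^W=x^PM^2$ for an $s$-$t$-path $P$.
This path is no longer than $W$ and has the same parities, so it is a solution.
\end{proof}

Theorem~\ref{thm:path} is now proved.

\section{Two-Sets Cut-Uncut with few terminals or few faces}\label{sec:cut}

If $S$ or $T$ meets two components of $G$, the answer is no.
Otherwise, if one of the sets is empty or they lie in different components, a cut of size zero shows that the answer is yes.
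In the remaining case we keep only the component that contains the terminals.
Deleting the other components only enlarges and merges faces, so it does not increase the number of faces needed to cover the terminals.
We thus assume from now on that $G$ is connected and that $S$ and $T$ are nonempty.

A cut \emph{separates} $S$ and $T$ if one side contains $S$ and the other contains $T$.
The following observation also appears in~\cite{BDFGK}.

\begin{observation}\label{obs:minimal}
The input is a yes-instance if and only if a minimal cut of size at most $k$ separates $S$ and $T$.
\end{observation}

\begin{proof}
Such a cut is a solution, up to swapping its sides.
Conversely, take a solution $(A,B)$ of least size.
If a component of $G[A]$ avoided $S$, then moving it to $B$ would give another solution, which is smaller because $G$ is connected.
So $G[A]$ is connected, and by symmetry so is $G[B]$.
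\end{proof}

Both parts of Theorem~\ref{thm:main} come from one lemma.

\begin{lemma}\label{lem:reduction}
Suppose that we are given an embedding of $G$ and a set $F$ of faces that covers all but $u$ terminals.
Then \CutUncut{} can be solved with one-sided error in time $2^u\cdot4^{|F|}\cdot n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
On each face of $F$ that covers a terminal, choose one terminal as its \emph{representative}.
Let $R$ consist of the representatives and the $u$ uncovered terminals, and fix $z\in R$.
For every terminal $v\ne z$, choose a path $P_v$ in $G$ as follows.
\begin{itemize}
\item If $v\in R$, let $P_v$ be any path from $v$ to $z$.
\item If $v\notin R$, take a face $f\in F$ that covers $v$, and let $P_v$ lead from $v$ to the representative of $f$ within the frontier of $f$. Such a path exists by (P2).
\end{itemize}
Put $b_v=1$ if $P_v$ has one end in $S$ and the other in $T$, and $b_v=0$ otherwise.

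A path has an odd number of edges in $\cut(A)$ exactly when its ends lie on different sides of the cut.
Every terminal is linked to $z$ by a chain of at most two chosen paths.
Therefore a cut $(A,B)$ separates $S$ and $T$ if and only if
\[
|\cut(A)\cap E(P_v)|\equiv b_v \pmod 2\qquad\text{for every terminal }v\ne z .
\]
By Observation~\ref{obs:minimal} and (P1), the input is a yes-instance if and only if $G^*$ has a cycle of length at most $k$ that satisfies all the constraints $(E(P_v),b_v)$.

We decide this by Corollary~\ref{cor:cycle}, applied to $G^*$ and the set $F\subseteq V(G^*)$.
An edge on the frontier of $f$ is incident to $f$ in $G^*$, so the constraint of every $v\notin R$ is local.
Thus $d<|R|\le u+|F|$, and $2^{d+|F|}\le2^u\cdot4^{|F|}$.
\end{proof}

\maintheorem*

\begin{proof}
For the first bound, compute any embedding and apply Lemma~\ref{lem:reduction} with $F=\emptyset$ and $u=|S|+|T|$.

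For the second, form the bipartite graph that joins each face to the terminals it covers.
This graph is planar, since the edges at each face can be drawn inside that face.
Applying Proposition~\ref{prop:dom} with $j=1,2,\dots$ yields a set $F$ of at most $r$ faces that covers all terminals.
Now apply Lemma~\ref{lem:reduction} with $u=0$.
The total time is $(2^{\Oh(\sqrt r)}+4^r)\cdot n^{\Oh(1)}$, which is within the stated bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We derived both bounds of Bentert et al.\ from one dynamic program on the dual graph.
Once the covering faces are known, planarity enters only through (P1) and (P2).
The cyclic order of the terminals on a face plays no role, and it does not matter whether a face meets one terminal set or both.

The proof leaves two questions open.
\begin{enumerate}
\item The only random step is the test whether $\Phi$ is zero. Can the same running times be achieved deterministically? Derandomization was already asked for in~\cite{BDFGK}.
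\item Each covering face costs two bits, one for the visit and one for its representative. Can the dynamic program share information between them, and so lower the base $4$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABFKN}
{\sc J.~Alber, H.~L. Bodlaender, H.~Fernau, T.~Kloks, and R.~Niedermeier}, {\em Fixed parameter algorithms for dominating set and related problems on planar graphs}, Algorithmica, 33 (2002), pp.~461--493.

\bibitem{BDFGK}
{\sc M.~Bentert, P.~G. Drange, F.~V. Fomin, P.~A. Golovach, and T.~Korhonen}, {\em Two-sets cut-uncut on planar graphs}, arXiv:2305.01314, 2023. Conference version in ICALP 2024, LIPIcs vol.~297, article~22.

\bibitem{BDFS}
{\sc M.~Bentert, P.~G. Drange, F.~V. Fomin, and S.~Simonnes}, {\em Planar network diversion}, arXiv:2502.16714, 2025.

\bibitem{BFHS}
{\sc M.~Bentert, F.~V. Fomin, F.~Hauser, and S.~Saurabh}, {\em The parameterized complexity landscape of two-sets cut-uncut}, in IPEC 2024, LIPIcs vol.~321, article~14.

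\bibitem{BL}
{\sc I.~Bez\'akov\'a and Z.~Langley}, {\em Minimum planar multi-sink cuts with connectivity priors}, in MFCS 2014, Springer, pp.~94--105.

\bibitem{Bjorklund}
{\sc A.~Bj\"orklund}, {\em Determinant sums for undirected Hamiltonicity}, SIAM J. Comput., 43 (2014), pp.~280--299.

\bibitem{BHT}
{\sc A.~Bj\"orklund, T.~Husfeldt, and N.~Taslaman}, {\em Shortest cycle through specified elements}, in SODA 2012, SIAM, pp.~1747--1753.

\bibitem{CWN}
{\sc C.~A. Cullenbine, R.~K. Wood, and A.~M. Newman}, {\em Theoretical and computational advances for network diversion}, Networks, 62 (2013), pp.~225--242.

\bibitem{Diestel}
{\sc R.~Diestel}, {\em Graph Theory}, Springer, 2012.

\bibitem{EKW}
{\sc E.~Eiben, T.~Koana, and M.~Wahlstr\"om}, {\em Determinantal sieving}, TheoretiCS (2025), article~21.

\bibitem{GKLS}
{\sc C.~Gray, F.~Kammer, M.~L\"offler, and R.~I. Silveira}, {\em Removing local extrema from imprecise terrains}, Comput. Geom., 45 (2012), pp.~334--349.

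\bibitem{HT}
{\sc J.~E. Hopcroft and R.~E. Tarjan}, {\em Efficient planarity testing}, J. ACM, 21 (1974), pp.~549--568.

\bibitem{LL}
{\sc G.~F. Lawler and V.~Limic}, {\em Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{MT}
{\sc B.~Mohar and C.~Thomassen}, {\em Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{Schwartz}
{\sc J.~T. Schwartz}, {\em Fast probabilistic algorithms for verification of polynomial identities}, J. ACM, 27 (1980), pp.~701--717.

\bibitem{Wahlstrom}
{\sc M.~Wahlstr\"om}, {\em Abusing the Tutte matrix: An algebraic instance compression for the $K$-set-cycle problem}, in STACS 2013, LIPIcs vol.~20, pp.~341--352.

\bibitem{Zippel}
{\sc R.~Zippel}, {\em Probabilistic algorithms for sparse polynomials}, in EUROSAM 1979, Springer, pp.~216--226.

\end{thebibliography}

\end{document}
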